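# A short proof of the Aljadeff–Kassel theorem on noncommutative versal torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff and Kassel attached to a cocycle-twisted Hopf algebra a versal Galois extension 𝒜 and a relatively free comodule algebra 𝒰. They proved that 𝒜 is a central localization of 𝒰 when the cocycle is nondegenerate and "nice", and left open whether niceness is automatic. We give a short, self-contained proof of their localization, versality and Azumaya theorems. It rests on one determinant lemma and two substitutions in the multiplication rule of 𝒜. It proves the localization theorem for every Hopf algebra and every cocycle, with explicit denominators.

## 1. The theorem

### 1.1. Definitions

Let $H$ be a Hopf algebra over a field $k$, with coproduct $\Delta h=h_1\otimes h_2$, counit $\varepsilon$ and antipode $S$. We do not assume that $S$ is bijective. For linear maps from a coalgebra to an algebra, $*$ denotes convolution, $\varepsilon$ its unit, and $f^{-1}$ the convolution inverse. All two-cocycles are convolution invertible.

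Let $\beta:H\otimes H\to R$ be a two-cocycle with values in a commutative algebra. We write $R_\beta H$ for $R\otimes H$ with coaction $\mathrm{id}\otimes\Delta$ and $R$-bilinear product
$$(1\otimes x)(1\otimes y)=\beta(x_1,y_1)\otimes x_2y_2 .$$
Fix a normalized two-cocycle $\alpha:H\otimes H\to k$. Put $A=k_\alpha H$, and let $u:H\to A$ be the identity map. Thus $u_1=1$ and $u_xu_y=\alpha(x_1,y_1)u_{x_2y_2}$.

**The generic extension.** Let $P$ be the symmetric algebra on symbols $t_h$, linear in $h\in H$. The map $t:H\to \operatorname{Frac}P$ is invertible (see §2.1). Let $T$ be the algebra generated by the values of $t$ and $t^{-1}$, and put
$$\sigma(x,y)=t_{x_1}t_{y_1}\,\alpha(x_2,y_2)\,t^{-1}_{x_3y_3}. \tag{1}$$
This is a product of three invertible maps on $H\otimes H$, so it is invertible. Let $B\subseteq T$ be the algebra generated by the values of $\sigma$ and $\sigma^{-1}$, and let $\mathcal A=B_\sigma H$.

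**The relatively free algebra.** Let $F$ be the tensor algebra on symbols $\xi_h$, linear in $h$, with coaction $\xi_h\mapsto\xi_{h_1}\otimes h_2$. The ideal $I$ of *$H$-identities* of $A$ is the intersection of the kernels of all comodule algebra maps $F\to A$. Put $\mathcal U=F/I$, and let $V$ be its subalgebra of coinvariants.

**Forms.** Let $K\supseteq k$ be a field. A *$K$-form* of $A$ is, up to isomorphism, a comodule algebra $K_\beta H$, with $\beta$ normalized, such that $L_\beta H\cong L\otimes A$ as comodule $L$-algebras for some field $L\supseteq K$. A *specialization* of $\mathcal A$ is an algebra
$$\mathcal A_\lambda=K\otimes_B\mathcal A=K_{\lambda\circ\sigma}H,$$
where $\lambda:B\to K$ is an algebra map.

In [AK], the algebras $A,T,B,\mathcal A,\mathcal U$ are denoted ${}^\alpha H$, $S(t_H)_\Theta$, $\mathcal B_H^\alpha$, $\mathcal A_H^\alpha$, $\mathcal U_H^\alpha$.

### 1.2. Statement

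**Theorem.** *Let $H$ and $\alpha$ be arbitrary. In the assertions about $\mathcal U$ and $V$, assume as in [AK] that $k$ is infinite.*

**(a) Localization.** *The rule $\xi_h\mapsto1\otimes h$ embeds the comodule algebra $\mathcal U$ in $\mathcal A$ and carries $V$ into $B$. There are explicit elements $d_C\in V$, indexed by the finite-dimensional subcoalgebras $C\subseteq H$, such that*
$$B=V[d_C^{-1}:C],\qquad \mathcal A=\mathcal U[d_C^{-1}:C]\cong B\otimes_V\mathcal U .$$
*If $\dim H<\infty$, it suffices to invert the single element $d_H$.*

**(b) Centres.** *If $Z(A)=k$, then $Z(\mathcal A)=B$ and $Z(\mathcal U)=V$.*

**(c) Versality.** *Every $K$-form of $A$ is a specialization of $\mathcal A$. If $T$ is integral over $B$, every specialization is a form of $A$. Integrality holds whenever $\dim H<\infty$.*

**(d) Azumaya property.** *If $A$ is a finite-dimensional central simple algebra, then $\mathcal A$ is an Azumaya algebra with centre $B$.*

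### 1.3. Previous results

Aljadeff and Kassel proved the embedding in (a), part (b), the first two assertions of (c), and the Azumaya property under the integrality hypothesis [AK, §§4–9; see Theorems 7.1, 7.2 and 7.4]. Their Theorem 9.3 gives $\mathcal A\cong B\otimes_V\mathcal U$ under two assumptions:

- $\alpha$ is *nondegenerate*, that is, $Z(A)=k$;
- $\alpha$ is *nice*, that is, $B$ is a localization of $V$.

Kassel and Masuoka proved integrality for finite-dimensional $H$ [KM1, Lemma 3.2 and Theorem 3.6]. Niceness has been established class by class:

- for group algebras and Sweedler's algebra [AK];
- for cocommutative Hopf algebras [KM1, Remark 4.6];
- for the trivial cocycle on Taft algebras, the algebras $E(n)$ and certain monomial Hopf algebras [IK];
- for the trivial cocycle on finite-dimensional pointed Hopf algebras in characteristic zero [KM2];
- for the trivial cocycle on the function algebra of a finite group of order invertible in $k$ (Iyer, in [KM2]).

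Meir [M] constructs different generic forms, in finite dimension and characteristic zero, using Deligne's theory of symmetric monoidal categories.

### 1.4. What is new

The proof in §2 is simpler than the earlier ones in three respects.

1. One computation gives both the localization isomorphism and niceness. It replaces the conditional argument of [AK] together with all the separate verifications of niceness listed above.
2. It uses no classification of crossed products, no Hopf structure on $T$, no flatness theorem, and no reduction to the trivial cocycle.
3. The Azumaya property follows from a single determinant, without the theory of forms or Azumaya's fibre criterion.

Beyond elementary algebra, §2 quotes only three textbook facts:

- A coalgebra is the directed union of its finite-dimensional subcoalgebras.
- A homomorphism from a commutative ring to an algebraically closed field extends to any integral extension ring [L, Chapter VII, §3].
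- For a finite-dimensional central simple algebra $A$, the natural map $A\otimes A^{\rm op}\to\operatorname{End}_k A$ is bijective.

To my knowledge, (a) is new in this generality. It shows that every cocycle is nice, which answers the question in [AK, §9]. Section 3 is not needed for the Theorem. It treats simple algebras that are not central, and shows that the integrality hypothesis in (c) cannot be deleted.

Several ingredients are borrowed, and all are reproved here. The maps $X$ and $\varphi$ and the coinvariants $p(h)$ below come from [AK], as does the idea of the proof of versality. The determinants $N_C(t)$ are Takeuchi's [T]. Related determinants are used for another ring of invariants in [KM2, §3.2]. The identity $p*q=\varepsilon$ is a classical property of cocycles; see [D]. The spanning argument for integrality is that of [KM1, Lemma 3.2], and [KM1, §4] already relates generators of $B$ to coinvariants of $F$. The new step is to invert the determinants of $p$.

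## 2. Proof

### 2.1. Determinants

Let $R$ be a commutative algebra and $f:H\to R$ a linear map. For a finite-dimensional subcoalgebra $C$, the convolution algebra $\operatorname{Hom}(C,R)=R\otimes C^*$ is free of finite rank over $R$. Let $N_C(f)\in R$ be the determinant of left multiplication by $f|_C$. It is a fixed polynomial, with coefficients in $k$, in the values of $f$ on a basis of $C$.

**Lemma.** *The following are equivalent: $f$ is invertible; $f$ has a right inverse; every $N_C(f)$ is a unit of $R$. If $\dim H<\infty$, it suffices to test $C=H$.*

*Proof.* If $f*f'=\varepsilon$, then $N_C(f)N_C(f')=1$. If $N_C(f)$ is a unit, then left multiplication by $f|_C$ is bijective, so $f|_C$ is invertible. Inverses are unique, so they glue over the directed union of the $C$. ∎

The algebra map $P\to k$, $t_h\mapsto\varepsilon(h)$, sends $N_C(t)$ to $1$. Hence $N_C(t)\ne0$. By the Lemma, $t^{-1}$ exists and takes values in $P[N_C(t)^{-1}:C]$. Applying the Lemma over $T$ then gives $T=P[N_C(t)^{-1}:C]$. Consequently:

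> **(U)** For every invertible $f:H\to R$ there is an algebra map $\hat f:T\to R$ with $\hat f\circ t^{\pm1}=f^{\pm1}$.

We also use the following description of comodule maps.

> **(C)** The comodule maps $\gamma:H\to R\otimes H$ are exactly the maps $h\mapsto f(h_1)\otimes h_2$ with $f:H\to R$ linear. Here $f=(\mathrm{id}\otimes\varepsilon)\gamma$ is unique.

Indeed, apply $\mathrm{id}\otimes\varepsilon\otimes\mathrm{id}$ to the equation $(\mathrm{id}\otimes\Delta)\gamma(h)=\gamma(h_1)\otimes h_2$.

### 2.2. One ambient algebra

We work in the ordinary tensor product $E=T\otimes A$. Its algebra of coinvariants is the central subalgebra $T$. Put
$$X=t*u,\qquad\text{that is,}\qquad X_h=t_{h_1}u_{h_2}.$$
The $T$-linear comodule map $\varphi:T\otimes H\to E$, $1\otimes h\mapsto X_h$, is bijective, with inverse $u_h\mapsto t^{-1}_{h_1}\otimes h_2$.

We have $X_xX_y=t_{x_1}t_{y_1}\alpha(x_2,y_2)u_{x_3y_3}$ and $u=t^{-1}*X$. This gives the multiplication rule in two equivalent forms:
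$$X_xX_y=\sigma(x_1,y_1)X_{x_2y_2},\qquad X_{xy}=\sigma^{-1}(x_1,y_1)X_{x_2}X_{y_2}. \tag{2}$$
So $\varphi$ is an isomorphism of comodule algebras $T_\sigma H\to E$, and we use it to regard $\mathcal A$ as a subalgebra of $E$. Since $X_1=t_1=\sigma(1,1)$ is a unit of $B$, we get
$$\mathcal A=B\cdot X(H),\qquad \mathcal A\cap T=B,\qquad T\otimes_B\mathcal A=E. \tag{3}$$

### 2.3. Two substitutions

Define $p,q:H\to B$ by
$$p(h)=t_1\,\sigma(h_1,Sh_2),\qquad q(h)=t_1^{-1}\,\sigma^{-1}(Sh_1,h_2).$$
Substitute $x\otimes y=h_1\otimes Sh_2$ in the first rule of (2), and $x\otimes y=Sh_1\otimes h_2$ in the second. Since $S$ reverses the coproduct, we obtain
$$X_{h_1}X_{Sh_2}=\sigma(h_1,Sh_4)X_{h_2Sh_3}=p(h),$$
$$\varepsilon(h)\,t_1=X_{Sh_1}\,\sigma^{-1}(Sh_2,h_3)\,X_{h_4}.$$
Writing $XS$ for $X\circ S$, these equations say
$$X*XS=p,\qquad XS*q*X=\varepsilon. \tag{4}$$
Hence $p*q*X=X$. By the uniqueness in (C), $p*q*t=t$. Setting $Y=XS*q$, we conclude that
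$$p*q=\varepsilon,\qquad X*Y=\varepsilon. \tag{5}$$

### 2.4. Proof of (a)

Let $\mu:F\to P\otimes A$ be the comodule algebra map $\xi_h\mapsto X_h$. By (C), the comodule algebra maps $F\to A$ are exactly the composites of $\mu$ with the evaluations $P\to k$. Over an infinite field, a polynomial that vanishes at every point is zero. Thus $I=\ker\mu$.

So $\mathcal U$ is the $k$-subalgebra of $\mathcal A$ generated by the $X_h$, and $V=\mathcal U\cap T\subseteq B$.

By (4), $p$ takes values in $\mathcal U\cap T=V$. Define
$$d_C=N_C(p)\in V .$$
By (5), each $d_C$ is a unit of $B$. We may therefore form
$$V'=V[d_C^{-1}:C]\subseteq B,\qquad \mathcal U'=\mathcal U[d_C^{-1}:C]\subseteq\mathcal A.$$
If $\dim H<\infty$, we invert only $d_H$.

By the Lemma, $p$ is invertible over $V'$. Hence $q$ takes values in $V'$, and $Y=XS*q$ takes values in $\mathcal U'$. From (2) and $X*Y=\varepsilon$ we get
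$$\sigma(x,y)=X_{x_1}X_{y_1}Y_{x_2y_2},\qquad \sigma^{-1}(x,y)=X_{x_1y_1}Y_{y_2}Y_{x_2}.$$
Therefore $B\subseteq\mathcal U'$, and $\mathcal A=\mathcal U'$ by (3).

If $b\in B$, then $db\in\mathcal U\cap T=V$ for some product $d$ of the $d_C$. Thus $B=V'$. Finally, $B\otimes_V\mathcal U$ is the localization of $\mathcal U$ at the $d_C$. These are central units of $E$, so this localization is $\mathcal U'=\mathcal A$. ∎

### 2.5. Proof of (b)

The $X_h$ span $E$ over $T$. So an element that commutes with all $X_h$ lies in $Z(E)=T\otimes Z(A)$. If $Z(A)=k$, it follows that $Z(\mathcal A)=\mathcal A\cap T=B$ and $Z(\mathcal U)=\mathcal U\cap T=V$. ∎

### 2.6. Proof of (c)

*Forms are specializations.* Let $\beta$ be a $K$-valued cocycle, and let $\psi:L_\beta H\to L\otimes A$ be an isomorphism. By (C), $\psi(1\otimes h)=f(h_1)u_{h_2}$ for some $f:H\to L$. Applying (C) to $\psi^{-1}$ produces an inverse of $f$. Multiplicativity of $\psi$, followed by $\mathrm{id}\otimes\varepsilon$, gives
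$$\beta(x_1,y_1)f(x_2y_2)=f(x_1)f(y_1)\alpha(x_2,y_2).$$
Hence the map $\hat f:T\to L$ of (U) sends $\sigma^{\pm1}$ to $\beta^{\pm1}$. It therefore restricts to a map $\lambda:B\to K$, and $\mathcal A_\lambda=K_\beta H$.

*Specializations are forms.* If $T$ is integral over $B$, any $\lambda:B\to K$ extends to a map from $T$ to an algebraic closure $L$ of $K$. By (3),
$$L\otimes_K\mathcal A_\lambda=L\otimes_T(T\otimes_B\mathcal A)=L\otimes_TE=L\otimes A.$$
Since $\sigma(1,h)=\sigma(h,1)=t_1\varepsilon(h)$, dividing $\lambda\circ\sigma$ by $\lambda(t_1)$ normalizes it. This rescaling does not change the isomorphism class of $\mathcal A_\lambda$.

*Integrality.* Let $M$ be the $B$-span of the $t_h$. It contains $Bt_1=B$. It is a subalgebra, because (1) gives
$$t_xt_y=\sigma(x_1,y_1)\,t_{x_2y_2}\,\alpha^{-1}(x_3,y_3).$$
By (5), $t^{-1}=u*Y=u*XS*q$, which takes values in $(M\otimes A)\cap T=M$. Hence $T=M$. If $\dim H<\infty$, then $T$ is a finite $B$-module, so it is integral over $B$. ∎

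### 2.7. Proof of (d)

The natural map
$$\mathcal A\otimes_B\mathcal A^{\rm op}\longrightarrow\operatorname{End}_B(\mathcal A)$$
is a map between free $B$-modules of the same finite rank. Let $\delta\in B$ be its determinant in some bases.

By (3), extending scalars to $T$ gives the corresponding map for $T\otimes A$. That map is bijective because $A$ is central simple. Thus $\delta^{-1}\in T$.

By (c), $\delta^{-1}$ satisfies a monic equation over $B$, say of degree $m$. Multiplying it by $\delta^{m-1}$ shows that $\delta^{-1}\in B$. So the displayed map is bijective, and $\mathcal A$ is Azumaya over $B$. Its centre is $B$ by (b). ∎

This completes the proof of the Theorem.

## 3. Complements

### 3.1. Simple algebras that need not be central

Theorem 7.4 of [AK] is printed with the hypotheses that $T$ is integral over $B$ and that $A$ is simple. Its proof takes $A$ to be central and finite-dimensional, which is case (d).

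Without centrality, the centre of $\mathcal A$ need not be $B$. For example, take $A=\mathbb C$, viewed as a twisted group algebra of $\mathbb Z/2$ over $\mathbb R$. Then $\mathcal A$ is commutative of rank two over $B$. Under the printed hypotheses, the exact statement is the following.

**Proposition 1.** *Suppose that $T$ is integral over $B$ and that $A$ is simple. Then $\mathcal A$ is Azumaya over its centre if and only if $A$ is finite-dimensional over its centre.*

For this statement only, we use the Artin–Procesi theorem [Ar, P]. It says that, for $n\ge2$, a ring is Azumaya over its centre if it satisfies all identities of $M_n(\mathbb Z)$ and none of its simple quotients satisfies the standard identity $s_{2n-2}$.

*Proof.* Suppose that $\mathcal A$ is Azumaya. Then it is a finite module over its centre, which lies in $T\otimes Z(A)$ by §2.5. So $E=T\mathcal A$ is finite over $T\otimes Z(A)$, and $A$ is finite over $Z(A)$.

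Conversely, let $A$ have dimension $n^2$ over its centre. Then $\mathcal A\subseteq T\otimes A$ embeds in the $n\times n$ matrices over a commutative ring. This settles the case $n=1$, and shows in general that $\mathcal A$ satisfies the identities of $M_n(\mathbb Z)$.

Let $Q$ be a simple quotient of $\mathcal A$, with centre $K$. Then $Q$ is a quotient of $K\otimes_B\mathcal A$. By (c), $L\otimes_KQ$ is a nonzero quotient of $L\otimes A$ for some field $L\supseteq K$. It therefore contains a copy of the simple algebra $A$, which does not satisfy $s_{2n-2}$. As $s_{2n-2}$ is multilinear, $Q$ does not satisfy it either. ∎

### 3.2. The hypothesis in (c) cannot be deleted

**Proposition 2.** *Over every field there is a pointed Hopf algebra $H$ such that, for the trivial cocycle, some specialization of $\mathcal A$ is not a form of $A=H$.*

*Proof.* Let $H$ be generated by $g^{\pm1}$ and $z$, with
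$$gz-zg=g^2-g,\qquad \Delta g=g\otimes g,\qquad \Delta z=1\otimes z+z\otimes g .$$
Each side $w$ of the relation satisfies $\Delta w=g\otimes w+w\otimes g^2$. We obtain a pointed Hopf algebra with $\varepsilon(z)=0$ and $Sz=-zg^{-1}$. It is an Ore extension of $k[g^{\pm1}]$, with basis $g^nz^i$ for $n\in\mathbb Z$ and $i\ge0$.

Here $X_g=t_gg$ and $X_z=t_1z+t_zg$. The element $X_g$ has inverse $Y_g\in\mathcal A$. Hence
$$b:=t_1/t_g=X_g^{-2}\,(X_gX_z-X_zX_g+t_1X_g)\in\mathcal A\cap T=B .$$
We construct an algebra map $\lambda:B\to k$ with $\lambda(b)=0$.

Let $R=k[s^{\pm1}]$ and $G=s^{-1}g\in R\otimes H$, and put $\gamma(g^nz^i)=G^nz^i$. Since $\Delta(g^nz^i)\in g^nk[z]\otimes H$, the map $\gamma$ extends to an $R$-linear comodule automorphism of $R\otimes H$. By (C), $\gamma=f*u$ with $f$ invertible, where $f(g^nz^i)=\delta_{i0}s^{-n}$.

The map $\hat f:T\to R$ of (U) sends $b$ to $s$. Put $\beta=\hat f\circ\sigma$. By (2),
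$$\gamma(x)\gamma(y)=\beta(x_1,y_1)\gamma(x_2y_2).$$
Because $Gz-zG=sG^2-G$, the $k[s]$-span of $\gamma(H)$ is a subalgebra. Applying the $R$-linear form $\gamma(h)\mapsto\varepsilon(h)$ to the displayed equation shows that $\beta$ takes values in $k[s]$.

Moreover, $\beta(g^m,g^n)=1$. So $\varepsilon-\beta$ vanishes in degree zero of the coalgebra filtration of $H\otimes H$ by total degree in $z$. The series
$$\beta^{-1}=\sum_{j\ge0}(\varepsilon-\beta)^{*j}$$
is therefore finite on each element, and it too takes values in $k[s]$. Thus $\hat f(B)\subseteq k[s]$. Setting $s=0$ gives the required $\lambda$.

The first argument of §2.6 does not use normalization of the cocycle. If $\mathcal A_\lambda$ were a form of $A$, that argument would extend $\lambda$ to a map from $T$ to a field. This is impossible, since $b$ is a unit of $T$. ∎

In this example $t_{g^{-1}}=\sigma(g,g^{-1})\,b$ lies in $B$, but its inverse does not. This answers [KM1, Question 3.12] in the negative.

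## References

[AK] E. Aljadeff and C. Kassel, *Polynomial identities and noncommutative versal torsors*, Adv. Math. 218 (2008), 1453–1495; arXiv:0708.4108.

[Ar] M. Artin, *On Azumaya algebras and finite dimensional representations of rings*, J. Algebra 11 (1969), 532–563.

[D] Y. Doi, *Braided bialgebras and quadratic bialgebras*, Comm. Algebra 21 (1993), 1731–1749.

[IK] U. N. Iyer and C. Kassel, *Generic base algebras and universal comodule algebras for some finite-dimensional Hopf algebras*, arXiv:1306.3869.

[KM1] C. Kassel and A. Masuoka, *Flatness and freeness properties of the generic Hopf Galois extensions*, arXiv:0911.3719.

[KM2] C. Kassel and A. Masuoka, *The Noether problem for Hopf algebras*, J. Noncommut. Geom. 10 (2016), 405–428; arXiv:1404.4941.

[L] S. Lang, *Algebra*, revised third edition, Springer, 2002.

[M] E. Meir, *Descent, fields of invariants, and generic forms via symmetric monoidal categories*, arXiv:1406.6928.

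[P] C. Procesi, *On a theorem of M. Artin*, J. Algebra 22 (1972), 309–315.

[T] M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan 23 (1971), 561–582.
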